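\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\oS}{\mathfrak o_S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\prs}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\begin{document}

\title[Kac-Moody Multiple Dirichlet Series]
{A Short Proof of the Continuation and Functional Equations of Kac-Moody Multiple Dirichlet Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Zhang attached a Weyl group multiple Dirichlet series to each symmetrizable Kac-Moody root system and proved its meromorphic continuation and functional equations. We give a simpler proof. Suitably normalized, the Chinta-Gunnells action is unitary, and this settles the questions of convergence. An identity of coefficients then writes the series, for each simple root, as a sum of Kubota's Dirichlet series, so that the functional equations hold term by term.
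\end{abstract}

\maketitle

\section*{Introduction}

A Weyl group multiple Dirichlet series is a Dirichlet series in several variables whose coefficients are built from $n$-th order Gauss sums and whose functional equations form a Weyl group. The subject began with the papers \cite{BBCFH, BBF}. Chinta and Gunnells \cite{CG} treated all finite root systems at once by defining the local coefficients through an average over the Weyl group $W$. Lee and Zhang \cite{LZ} carried this definition over to symmetrizable Kac-Moody root systems. Their main theorem continues the series to a convex subset of the Tits cone and gives a functional equation for every $w\in W$.

Patnaik and Pusk\'as \cite{PP} have since related the local averages to metaplectic Whittaker functions. Popa and Walsh \cite{PW} studied the averages as analytic functions and proved an analogue of the theorem over rational function fields, using the rationality of Kubota's series in that setting.

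The proof in \cite{LZ} has three laborious parts. The action of $W$ is set up on a space of formal distributions, where every product and rearrangement must be justified. The size of the average is estimated by an induction that loses a factor $3^{\ell(w)}$, which must be recovered from the heights of roots. Finally, local functional equations are proved for auxiliary series and converted into a global one by \cite[Theorem 5.8]{CG}.

We replace these steps by two observations. The first is that in the variables $y_i=qx_i$ the action, with its usual cocycle included, is a \emph{unitary} representation of $W$ on the square-summable series. Each term of the average therefore has coefficients of modulus at most one, and every local factor is majorized by the single series
\[ M=(1-y_1-\cdots-y_r)^{-1}\prod_{j=1}^r(1-y_j)^{-2}. \]
The second is that each local factor is a combination of rank-one local factors, with coefficients again majorized by $M$. Hence the global series is a sum of Kubota series, and no local functional equation is needed.

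Besides textbook material we quote two results, both also quoted in \cite{LZ}: the braid relations in rank two, which are needed to define the series, and the analytic theory of Kubota's series in one variable. We use no result of \cite{LZ}, nor \cite[Theorem 5.8]{CG}.

Several ideas come from earlier work. The reduction to a sum of Kubota series is the method of \cite{BBCFH, BBF} for finite root systems and large $n$; Lemma \ref{lem-psi} and the use of Bochner's theorem also come from there. Proposition \ref{prop-local} is a counterpart, for a rank-one subsystem, of the decomposition theorems of Friedlander \cite{Fr} and of Popa and Walsh \cite{PW}. Lemma \ref{lem-straight} is a straightening rule of the kind used in \cite{BP}. Unitarity is to be expected, because the action matches the scattering matrices of Kazhdan and Patterson \cite{KP}, as noted in \cite{CG}. We have not seen it used to bound these coefficients.

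The statement in \cite{LZ} needs two corrections, both visible in rank one (Example \ref{exa}). First, the assertion about poles concerns the series multiplied by its gamma and zeta factors, and the hyperplanes are $s_i=1\pm1/m(\alpha_i)$, printed there as $1\pm m(\alpha_i)/n$. Second, if $n$ is not prime to all the squared lengths of the simple roots, then for some test functions the zeta factors must be Hecke $L$-functions. With these corrections we prove the theorem for the same root systems, test functions and region as in \cite{LZ}.

There are five sections. Section 1 sets up the notation, and Section 2 constructs the unitary action. In Section 3 we recall the coefficients and bound them. Section 4 contains the reduction to rank one, and Section 5 the proof of the theorem.

\section{Preliminaries}

Let $A=(a_{ij})$ be a symmetrizable generalized Cartan matrix of size $r$. Its Kac-Moody algebra has Cartan subalgebra $\mathfrak h$, simple roots $\alpha_i$ and simple coroots $h_i$, with $\alpha_j(h_i)=a_{ij}$. Fix a symmetric matrix $B=(b_{ij})$ such that the $b_i=b_{ii}$ are positive integers and $2b_{ij}=b_ia_{ij}$. It gives an invariant form with $(\alpha_i,\alpha_j)=b_{ij}$. Choose $\omega_i\in\mathfrak h^*$ and $\rho^\vee\in\mathfrak h$ with $\omega_i(h_j)=\delta_{ij}$ and $\alpha_j(\rho^\vee)=1$, and put $\rho=\sum\omega_i$. All these are taken real with respect to a real form $\mathfrak h_{\mathbb R}$.

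We write $\Phi_+$ for the positive roots, $\Phi_+^{\rm re}$ for the positive real roots, $Q$ for the root lattice, and $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. The Weyl group $W$ is a Coxeter group on the simple reflections $\sigma_i$. Put $\Phi(w)=\{\alpha\in\Phi_+ : w\alpha<0\}$. We use the following facts from \cite[Chapter 3]{Kac}. The reflection $\sigma_i$ permutes $\Phi_+\setminus\{\alpha_i\}$ and preserves multiplicities. We have $\ell(\sigma_iw)>\ell(w)$ if and only if $w^{-1}\alpha_i>0$, and then
\begin{equation}\label{eqn-inv} \Phi(\sigma_iw)=\Phi(w)\sqcup\{w^{-1}\alpha_i\}. \end{equation}
If $\lambda$ is dominant integral, then $w\mapsto\lambda+\rho-w(\lambda+\rho)$ is an injection of $W$ into $Q_+$.

Fix $n\ge1$. Put $m(\alpha)=n/\gcd(n,(\alpha,\alpha))$ for real roots, $m(\alpha)=n$ for imaginary roots, and $n_i=m(\alpha_i)$. Thus $n_i\mid k$ if and only if $n\mid b_ik$. For every root $\alpha$,
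\begin{equation}\label{eqn-div} n_i \mid m(\alpha)\,\alpha(h_i). \end{equation}
This is clear if $\alpha$ is imaginary. If $\alpha$ is real, it holds because $b_i\alpha(h_i)=2(\alpha,\alpha_i)$ is a multiple of $(\alpha,\alpha)$.

For $\bs\in\mathfrak h$ we set
\[ s_i=\alpha_i(\bs),\qquad t_\alpha(\bs)=\alpha(\bs-\rho^\vee),\qquad w\circ\bs=w(\bs-\rho^\vee)+\rho^\vee, \]
so that $\sigma_i\circ\bs=\bs-(s_i-1)h_i$. A statement holds \emph{over} a set $\mathfrak U\subset\mathfrak h_{\mathbb R}$ if it holds on the tube $\{\bs:\re\bs\in\mathfrak U\}$. As in \cite{LZ}, let
\[ \mathfrak L=\{\bs\in\mathfrak h_{\mathbb R} : s_i>\max(2,1+\log_2r)\text{ for all }i\}, \]
and let $\mathfrak X_0$ be the convex hull of $\bigcup_{w\in W}w\circ\mathfrak L$.

\medskip

Let $F$ be a number field containing the $2n$-th roots of unity. Let $S$ be a finite set of places that includes the archimedean and the ramified ones and for which the ring $\oS$ of $S$-integers is principal. Let $F_S$ be the product of the completions at $S$, and $\psi$ a character of $F_S$ that is trivial on $x\oS$ exactly when $x\in\oS$. Fix a generator $\varpi$ of each nonzero prime ideal of $\oS$. The products of these generators form a set $\mathcal O$ of representatives for the nonzero elements modulo units. We write $|c|$ for the order of $\oS/c\oS$.

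The $n$-th power residue symbol and the Hilbert symbol $(\ ,\ )_S$ are normalized by $(\frac cd)=(d,c)_S(\frac dc)$. The Hilbert symbol is trivial on pairs of units, and $(c,c)_S=1$ because $-1$ is an $n$-th power. The Gauss sums
\[ g(a,c;b)=\sum_{d\in(\oS/c\oS)^\times}\prs dc^b\psi\Bigl(\frac{ad}c\Bigr) \]
satisfy, for $c'$ and $a'$ prime to $c$,
\begin{equation}\label{eqn-gauss}
\begin{aligned}
g(a,cc';b)&=\prs c{c'}^b\prs{c'}c^b g(a,c;b)\,g(a,c';b),\\
g(aa',c;b)&=\prs{a'}c^{-b}g(a,c;b).
\end{aligned}
\end{equation}

The group $W$ acts on $(F_S^\times)^r=Q\otimes F_S^\times$. For $u\in F_S^\times$ and $\beta=\sum k_j\alpha_j$ put $u^\beta=(u^{k_1},\dots,u^{k_r})$, and for $\ba\in(F_S^\times)^r$ put $\ba^{h_i}=\prod_ja_j^{a_{ij}}$. Then $\sigma_i\ba=\ba\,(\ba^{h_i})^{-\alpha_i}$. We need two bimultiplicative pairings:
\begin{align*}
\langle\ba,\bc\rangle&=\prod_i(a_i,c_i)_S^{b_i}\prod_{i<j}(a_i,c_j)_S^{2b_{ij}},\\
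\xi(\ba,\bc)&=\prod_i\prs{a_i}{c_i}^{b_i}\prs{c_i}{a_i}^{b_i}\prod_{i<j}\prs{a_i}{c_j}^{2b_{ij}}\prs{c_i}{a_j}^{2b_{ij}}.
\end{align*}
The second is symmetric. It is defined when $\ba,\bc\in\mathcal O^r$ are coprime, meaning that $\prod a_i$ is prime to $\prod c_i$. Skew-symmetry of the Hilbert symbol and the reciprocity law give
\begin{equation}\label{eqn-pair}
\frac{\langle\ba,c^{\alpha_i}\rangle}{\langle c^{\alpha_i},\ba\rangle}=(\ba^{h_i},c)_S^{b_i},
\qquad
\xi(c^{\alpha_i},\ba)=\langle c^{\alpha_i},\ba\rangle^{-1}\prs{\ba^{h_i}}c^{b_i}.
\end{equation}

Let $F_S^{\times,k}$ be the group of $k$-th powers. Put $\Omega=\oS^\times F_S^{\times,n}$ and $\Omega_B=\prod_i\oS^\times F_S^{\times,n_i}$. The group $\Omega_B$ contains $\Omega^r$, is $W$-stable by \eqref{eqn-div}, and satisfies $\langle\Omega_B,\Omega_B\rangle=1$. Given a character $\chi$ of the finite group $\Omega_B/\Omega^r$, we say that a function $\Psi$ on $(F_S^\times)^r$ has \emph{type $\chi$} if
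\[ \Psi(\be\bc)=\chi(\be)\langle\be,\bc\rangle\Psi(\bc)\qquad(\be\in\Omega_B). \]
The finite-dimensional space $\mathcal M_B(\Omega)$ of \cite{LZ} is defined by the same condition for $\be\in\Omega^r$ only, so it is the direct sum of its subspaces of the various types. If $n$ is prime to every $b_i$, the only type is $\chi=1$. For a real root $\alpha$ we define a character of $F_S^\times/\Omega$ by $\chi_\alpha(u)=\chi(u^{m(\alpha)\alpha})$. With $w\chi=\chi\circ w^{-1}$, we have $(w\chi)_{w\alpha}=\chi_\alpha$.

A twisting parameter $\mathbf m=(m_1,\dots,m_r)$ with nonzero entries in $\oS$ is fixed throughout.

\section{Weyl Group Action on a Hilbert Space}

In this section we show that the Chinta-Gunnells action is unitary, and we locate the support of the translates of a monomial.

\medskip

Fix a prime $\varpi$, and put $q=|\varpi|$, $v=1/q$ and $\lambda=\sum_i\operatorname{ord}_\varpi(m_i)\,\omega_i$. Let $\gamma(k)=-1$ if $n\mid k$. Otherwise let $\gamma(k)=g(1,\varpi;k)/q$; in this case $|\gamma(k)|^2=v$ and $\gamma(-k)=\overline{\gamma(k)}$. For $\beta\in Q$ set
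\[ w\cdot\beta=w(\beta-\lambda-\rho)+\lambda+\rho,\qquad\mu_i(\beta)=(\lambda+\rho-\beta)(h_i). \]
Then $\sigma_i\cdot\beta=\beta+\mu_i(\beta)\alpha_i$ and $\mu_i(\beta+j\alpha_i)=\mu_i(\beta)-2j$.

We use variables $x_j$ and $y_j=qx_j$, with monomials $\bx^\beta$ and $\by^\beta$. Let $\mathcal H$ be the Hilbert space with orthonormal basis $\{\by^\beta:\beta\in Q\}$. When $i$ is understood we write $z=y_i^{n_i}$, and $[k]$ for the largest multiple of $n_i$ not exceeding $k$. Define
\begin{equation}\label{eqn-U}
U_i\by^\beta=\by^\beta\,\frac{\gamma(b_ik)(1-z)\,y_i^{k}-(1-v)\,z\,y_i^{[k]}}{1-vz},\qquad k=\mu_i(\beta),
\end{equation}
expanded in increasing powers of $y_i$. In the notation of \cite{CG, LZ}, this is $U_if=-z\,(f|_\lambda\sigma_i)$. The formula shows that
\begin{equation}\label{eqn-semi}
U_i(\by^\delta f)=\by^{\sigma_i\delta}\,U_if\qquad\text{if }n_i\mid\delta(h_i).
\end{equation}
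By \eqref{eqn-div}, this applies whenever $\delta$ is a sum of vectors $m(\alpha)\alpha$.

\begin{Prop}\label{prop-unitary}
Each $U_i$ extends to a unitary operator on $\mathcal H$, and $\sigma_i\mapsto U_i$ defines a representation $w\mapsto U_w$ of $W$.
\end{Prop}

\begin{proof}
Split $Q$ into cosets of $n_i\mathbb Z\alpha_i$. On the cosets where $n_i\mid\mu_i$, formula \eqref{eqn-U} reads $U_i\by^\beta=-\by^{\sigma_i\cdot\beta}$, which is a unitary involution. The other cosets fall into pairs represented by $\beta$ and $\sigma_i\cdot\beta$, with $0<k=\mu_i(\beta)<n_i$. The part of $\mathcal H$ belonging to such a pair consists of the series $f_1(z)\by^\beta+f_2(z)\by^{\sigma_i\cdot\beta}$ with $f_1,f_2$ square-integrable on the circle $|z|=1$. There $U_i$ sends the column vector $f(z)$ to $X(z)f(\bar z)$, where $\gamma=\gamma(b_ik)$ and
\[ X(z)=\frac1{1-vz}\begin{pmatrix}(v-1)z&\bar\gamma(1-z)\\ \gamma(1-z)&v-1\end{pmatrix}. \]
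On the circle we have
\[ (1-v)^2+v|1-z|^2=|1-vz|^2,\qquad z(1-\bar z)+(1-z)=0, \]
so the columns of $X(z)$ are orthonormal. Also $X(\bar z)=X(z)^*$. Hence $U_i$ is a unitary involution.

It remains to check the braid relation between $U_i$ and $U_j$. There is none if $a_{ij}a_{ji}\ge4$, and the two operators visibly commute if $a_{ij}=0$. In the other cases $\alpha_i,\alpha_j$ span a root system of type $A_2$, $B_2$ or $G_2$. For a finite root system, \cite[Theorem 3.2]{CG} states that the operators $|_\lambda\sigma_i$, extended to rational functions by the rule \eqref{eqn-semi}, satisfy the relations of the Weyl group. This holds for every dominant $\lambda$ and every function $\gamma$ on $\mathbb Z/n\mathbb Z$ with $\gamma(0)=-1$ and $\gamma(k)\gamma(-k)=v$ for $k\ne0$; see \cite{SSV} for a uniform proof. (Short roots have length one in \cite{CG}. To arrange this, divide the form by $b=\min(b_i,b_j)$ and replace $n$ and $\gamma(k)$ by $n/\gcd(n,b)$ and $\gamma(bk)$.) Inserting the factors $-z$ amounts to conjugating by the product of $1-\by^{m(\alpha)\alpha}$ over the positive roots of the finite system, so it preserves the relations.

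Every coset of $\mathbb Z\alpha_i+\mathbb Z\alpha_j$ contains a $\beta$ with $\mu_i(\beta),\mu_j(\beta)>0$. On $\by^\beta\,\mathbb C(y_i,y_j)$, formula \eqref{eqn-U} is the rank-two formula for the dominant weight $\lambda-\beta$. So the braid relation holds on each monomial as an identity of rational functions. The denominators that occur are products of factors $1-v\by^{m(\alpha)\alpha}$, which act invertibly on $\mathcal H$. By \eqref{eqn-semi}, the same computation is therefore valid in $\mathcal H$.
\end{proof}

\begin{Lem}\label{lem-supp}
The series $U_w\by^\beta$ is supported on $w\cdot\beta+\sum_{\alpha\in\Phi(w^{-1})}\mathbb Z_{\ge0}\,\alpha$.
\end{Lem}

\begin{proof}
Suppose this holds for $w$ and all $\beta$, and let $\ell(w\sigma_i)>\ell(w)$. By \eqref{eqn-U}, the series $U_i\by^\beta$ involves only the monomials $\by^{\sigma_i\cdot\beta+j\alpha_i}$ with $j\ge0$. Apply the continuous operator $U_w$. Since $w\cdot(\sigma_i\cdot\beta+j\alpha_i)=w\sigma_i\cdot\beta+j\,w\alpha_i$, the claim for $w\sigma_i$ follows from \eqref{eqn-inv}.
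\end{proof}

\section{Bounds for the Coefficients}

In this section we recall the coefficients $H$ and prove the one estimate for them that we need.

\medskip

The local factor at $\varpi$ is $N=K\Theta$, where
\[ \Theta=\sum_{w\in W}U_w1,\qquad K=\prod_{\alpha\in\Phi_+}\left(\frac{1-v\by^{m(\alpha)\alpha}}{1-\by^{m(\alpha)\alpha}}\right)^{\mult(\alpha)}. \]
This is the series $N(\bx;\lambda)$ of \cite{LZ}. Indeed, $K$ is their $D/\Delta$. Their monomial cocycle satisfies $j(w\sigma_i,\bx)=-z\,j(w,\sigma_i\bx)$, so \eqref{eqn-semi} and induction show that their summand $j(w,\bx)(1|_\lambda w)$ equals $U_{w^{-1}}1$.

Let $K_i$ be the product $K$ without its factor for $\alpha_i$. We write $f\preceq f'$ if each coefficient of $f$ is bounded in modulus by the corresponding coefficient of $f'$.

\begin{Lem}\label{lem-major}
The sum $\Theta$ is a well-defined power series with constant term $1$. Both $N$ and $K_i\Theta$ are $\preceq M=(1-\sum_jy_j)^{-1}\prod_j(1-y_j)^{-2}$.
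\end{Lem}

\begin{proof}
The series $U_w1$ is a unit vector supported on $w\cdot0+Q_+$, and the points $w\cdot0$ are distinct elements of $Q_+$. So each monomial occurs in only finitely many terms, the monomial $1$ occurs only for $w=1$, and
\[ \Theta\preceq\sum_{w}\by^{w\cdot0}\prod_j(1-y_j)^{-1}\preceq\prod_j(1-y_j)^{-2}. \]
Both $K$ and $K_i$ are $\preceq\prod_{\alpha\in\Phi_+}(1-\by^\alpha)^{-\mult(\alpha)}$. By the Poincar\'e-Birkhoff-Witt theorem, this product is the graded dimension of the enveloping algebra of the positive part of the Kac-Moody algebra. That algebra is a quotient of the free associative algebra on $r$ generators, whose graded dimension is $(1-\sum_jy_j)^{-1}$.
\end{proof}

Suppose that for every prime $\varpi$ we are given a power series $f_\varpi=\sum_\beta f_\varpi(\beta)\bx^\beta$ with constant term $1$. The \emph{coefficients attached to $(f_\varpi)$} are the numbers $H_f(\bc)$, $\bc\in\mathcal O^r$, determined by
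\begin{align}
H_f(\varpi^\beta)&=f_\varpi(\beta)\prod_j\prs{m'_j}\varpi^{-b_jk_j}&&\text{for }\beta=\textstyle\sum k_j\alpha_j,\label{eqn-h1}\\
H_f(\bc\bc')&=\xi(\bc,\bc')H_f(\bc)H_f(\bc')&&\text{for coprime }\bc,\bc'.\label{eqn-h2}
\end{align}
Here $m'_j=m_j\varpi^{-\operatorname{ord}_\varpi(m_j)}$. The coefficients $H(\bc)=H(\bc;\mathbf m)$ of \cite{LZ} are those attached to the local factors $N$. Put $|\bc|^{-\bs}=\prod_j|c_j|^{-s_j}$.

\begin{Prop}\label{prop-conv}
If $f_\varpi\preceq M$ for every $\varpi$, then $\sum_\bc H_f(\bc)|\bc|^{-\bs}$ converges absolutely and locally uniformly over $\mathfrak L$.
\end{Prop}

\begin{proof}
For $\bs\in\mathfrak L$ the sum of the absolute values is at most
\[ \prod_\varpi M(|\varpi|^{1-s_1},\dots,|\varpi|^{1-s_r}). \]
Since $\sum_j|\varpi|^{1-s_j}\le\sum_j2^{1-s_j}<1$, each factor is finite and equal to $1+O(\sum_j|\varpi|^{1-s_j})$. The product converges because all $s_j>2$. Local uniformity follows from monotonicity in the $s_j$.
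\end{proof}

\section{Reduction to Rank One}

In this section the index $i$ is fixed. We write $H$ as a convolution with Gauss sums in the $i$-th variable, first at one prime and then globally. We then recall the properties of the Dirichlet series of Gauss sums.

\medskip

Put $T_i=\frac{1-vz}{1-z}(1+U_i)$. By \eqref{eqn-U}, with $k=\mu_i(\beta)$,
\begin{equation}\label{eqn-T}
T_i\by^\beta=\by^\beta\Bigl(1+\gamma(b_ik)\,y_i^k+(1-v)\,z\,\frac{1-y_i^{[k]}}{1-z}\Bigr),
\end{equation}
which is a Laurent polynomial. Suppose $k>0$. The number $q^{-j}g(\varpi^{k-1},\varpi^j;b_i)$ is $1$ for $j=0$, and $1-v$ when $0<j<k$ and $n_i\mid j$. For $j=k$ it is $\gamma(b_ik)$ if $n_i\nmid k$, and $-v$ if $n_i\mid k$. In all other cases it vanishes. Therefore
\begin{equation}\label{eqn-Tg}
T_i\bx^\beta=\bx^\beta\sum_{j\ge0}g(\varpi^{\mu_i(\beta)-1},\varpi^j;b_i)\,x_i^j\qquad\text{if }\mu_i(\beta)>0.
\end{equation}

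We call the cosets of $\mathbb Z\alpha_i$ in $Q$ \emph{lines}. The operators $U_i$ and $T_i$ act on each line separately. So they may be applied to any series that has finitely many terms on each line.

\begin{Lem}\label{lem-straight}
Every $T_i\by^\beta$ is a finite linear combination of the $T_i\by^{\beta'}$ with $\beta'$ on the line of $\beta$ and $\mu_i(\beta')>0$.
\end{Lem}

\begin{proof}
Let $k=\mu_i(\beta)\le0$. By \eqref{eqn-T}, we have $T_i\by^\beta=0$ if $k=0$, and
\[ T_i\by^\beta=\by^\beta\bigl(v+\gamma(b_ik)y_i^k\bigr)=\gamma(b_ik)\,T_i\by^{\sigma_i\cdot\beta}\qquad\text{if }-n_i\le k<0. \]
If $k<-n_i$, apply the identity $T_i=T_iU_i$ to $(1-vz^{-1})\by^\beta$. By \eqref{eqn-semi} this gives
\[ T_i\by^\beta=T_i\bigl(vz^{-1}\by^\beta+(1-vz)U_i\by^\beta\bigr). \]
By \eqref{eqn-U}, the argument on the right is a finite combination of monomials $y_i^{-j}\by^\beta$ with $j>0$. These have larger $\mu_i$, so induction on $-k$ finishes the proof.
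\end{proof}

Let $N_i$ be the sum of the terms of $K_i\Theta$ whose exponents satisfy $\mu_i(\beta)>0$. It has constant term $1$, and $N_i\preceq M$ by Lemma \ref{lem-major}.

\begin{Prop}\label{prop-local}
We have $N=T_iN_i$.
\end{Prop}

\begin{proof}
Let $\Theta_i$ be the sum of the $U_w1$ with $w^{-1}\alpha_i>0$. Let $C\subset Q_+$ be the monoid generated by $\Phi_+\setminus\{\alpha_i\}$, so that $\sigma_iC=C$. For these $w$, Lemma \ref{lem-supp} shows that $U_w1$ and $K_iU_w1$ are supported on
\[ w\cdot0+C\subset Q_+\cap(\sigma_i\cdot Q_+). \]
The set on the right meets each line in a finite set. So on each line, $\Theta_i$ and $K_i\Theta_i$ are given by finite sums.

Pairing $w$ with $\sigma_iw$ gives $\Theta=(1+U_i)\Theta_i$. The product $K_i$ is $\sigma_i$-invariant, so it commutes with $U_i$ by \eqref{eqn-semi}. Hence
\[ N=\frac{1-vz}{1-z}\,K_i\Theta=T_i(K_i\Theta_i). \]
By Lemma \ref{lem-straight}, we can write $N=T_if$, where $f$ has finitely many terms on each line and is supported where $\mu_i>0$. Cancelling $(1-vz)/(1-z)$ gives $K_i\Theta=f+U_if$. By \eqref{eqn-U}, the series $U_if$ is supported where $\mu_i<0$. Therefore $f=N_i$.
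\end{proof}

Let $H_i$ be the coefficients attached to the series $N_i$. If $\varpi^\beta$ is the $\varpi$-part of $\ba\in\mathcal O^r$, then $\operatorname{ord}_\varpi(m_i\ba^{-h_i})=\mu_i(\beta)-1$. So $m_i\ba^{-h_i}\in\oS$ whenever $H_i(\ba)\ne0$. Terms with $H_i(\ba)=0$ are understood to be zero below.

\begin{Prop}\label{prop-global}
For $\bc\in\mathcal O^r$ we have
\[ H(\bc)=\sum_{\substack{\ba\in\mathcal O^r,\ c\in\mathcal O\\ \ba c^{\alpha_i}=\bc}}H_i(\ba)\,\langle c^{\alpha_i},\ba\rangle^{-1}g(m_i\ba^{-h_i},c;b_i). \]
\end{Prop}

\begin{proof}
Suppose first that $\bc=\varpi^\beta$. The pairing is trivial, since $(\varpi,\varpi)_S=1$. By \eqref{eqn-h1} and \eqref{eqn-gauss}, the $m'_j$ contribute the same residue symbols to both sides. What remains is the coefficient of $\bx^\beta$ in $N=T_iN_i$, computed by \eqref{eqn-Tg}.

It now suffices to show that the right side satisfies \eqref{eqn-h2}. Call its summand $J(\ba,c)$, and let $\ba c^{\alpha_i}$ be coprime to $\ba'c'^{\alpha_i}$. By \eqref{eqn-h2} and \eqref{eqn-gauss}, $J(\ba\ba',cc')$ is $J(\ba,c)J(\ba',c')$ times
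\[ \xi(\ba,\ba')\;\xi(c^{\alpha_i},c'^{\alpha_i})\cdot\langle c^{\alpha_i},\ba'\rangle^{-1}\prs{\ba'^{h_i}}{c}^{b_i}\cdot\langle c'^{\alpha_i},\ba\rangle^{-1}\prs{\ba^{h_i}}{c'}^{b_i}. \]
By \eqref{eqn-pair}, this factor is $\xi(\ba c^{\alpha_i},\ba'c'^{\alpha_i})$, as required.
\end{proof}

We turn to Kubota's series. For $m\ge1$ and a character $\theta$ of $F_S^\times/\Omega$, put $L(s,\theta)=\sum_{c\in\mathcal O}\theta(c)|c|^{-s}$ and
\begin{align*}
G_m(s)&=\bigl((2\pi)^{-(m-1)(s-1)}\,\Gamma(ms-m)/\Gamma(s-1)\bigr)^{[F:\mathbb Q]/2},\\
\Lambda_m(t,\theta)&=(t^2-m^{-2})\,G_m(1+t)\,L(1+mt,\theta).
\end{align*}
For $\re t>1$ the function $\Lambda_m(t,\theta)$ is holomorphic and nonzero, and it grows at most polynomially in vertical strips.

Let $b\ge1$ and $m=n/\gcd(n,b)$. Let $\mathcal M_b^\theta$ be the space of functions $\phi$ on $F_S^\times$ such that
\[ \phi(ec)=(e,c)_S^b\,\phi(c),\qquad\phi(u^mc)=\theta(u)\phi(c)\qquad(e\in\Omega,\ u\in F_S^\times). \]
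For such $\phi$ and $\eta\in F_S^\times$, the function $\tilde\phi_\eta(c)=(\eta,c)_S^b\,\phi(\eta^{-1}c^{-1})$ lies in $\mathcal M_b^{\bar\theta}$. For $0\ne a\in\oS$ and $\re s>2$, define
\[ \mathcal D^*(s,a;\phi)=\Lambda_m(s-1,\theta)\,|a|^{s/2}\sum_{c\in\mathcal O}g(a,c;b)\,\phi(c)\,|c|^{-s}. \]

\begin{Thm}[\cite{Ku, KP, BB}]\label{thm-kubota}
The function $\mathcal D^*(s,a;\phi)$ extends to an entire function of finite order, and
\[ \mathcal D^*(s,a;\phi)=\sum_{\eta\in F_S^\times/F_S^{\times,n}}P(s;a\eta)\,\mathcal D^*(2-s,a;\tilde\phi_\eta). \]
The function $P(s;\eta)$ depends only on $b$, $\theta$ and the class of $\eta$ modulo $n$-th powers. It is a rational function of the $(\mathrm N\mathfrak p)^s$, for the finite places $\mathfrak p\in S$, and it is bounded on each strip $\kappa\le\re s\le1$.
\end{Thm}

We follow the notation of Brubaker and Bump. Their Theorem 1, with $m$ in place of $n$, is the case $\theta=1$; for the order of growth see \cite[\S4.1]{DIPP}. Only this case is needed for test functions of type $\chi=1$. In general $\phi$ is an element of $\mathcal M_b^1$ times a character of $F_S^\times/\Omega$, and such twists by Hecke characters are included in the theory of \cite[Chapter II]{KP}; see also \cite{Pa}. We do not require $P$ to be a polynomial, in order to allow for the denominators $1-(\mathrm N\mathfrak p)^{ms-m-1}$ in the explicit functional equation of \cite[\S3]{BH}.

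The theorem gives the usual convexity bound. For $\kappa>2$,
\begin{equation}\label{eqn-PL}
|e^{s^2}\mathcal D^*(s,a;\phi)|\le C_\kappa\,|a|^{\kappa/2}\max|\phi|\qquad(2-\kappa\le\re s\le\kappa),
\end{equation}
where $C_\kappa$ is independent of $a$ and $\phi$ and locally bounded in $\kappa$. On the right edge this follows from $|g(a,c;b)|\le|c|$, on the left edge from the functional equation, and in between from the Phragm\'en-Lindel\"of principle.

For $\Psi$ of type $\chi$ and $\ba\in(F_S^\times)^r$, put
\[ \Psi_i^\ba(c)=\langle c^{\alpha_i},\ba\rangle^{-1}\Psi(\ba c^{\alpha_i}). \]
If $e^{\alpha_i}\in\Omega_B$, then $\Psi_i^\ba(ec)=\chi(e^{\alpha_i})(e,c)_S^{b_i}\Psi_i^\ba(c)$. So $\Psi_i^\ba\in\mathcal M_b^\theta$ with $b=b_i$ and $\theta=\chi_{\alpha_i}$. With the corresponding $P$, and for a given value of $s_i$, define
\begin{equation}\label{eqn-psi}
\Psi'(\ba)=\sum_{\eta\in F_S^\times/F_S^{\times,n}}P(s_i;\eta\,m_i\ba^{-h_i})\,\Psi_i^\ba(\eta^{-1}).
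\end{equation}

\begin{Lem}[Compare with \cite{BBF}]\label{lem-psi}
The function $\Psi'$ has type $\sigma_i\chi$. If $a=m_i\ba^{-h_i}$ lies in $\oS$, then
\[ \mathcal D^*(s_i,a;\Psi_i^\ba)=\mathcal D^*\bigl(2-s_i,a;(\Psi')_i^\ba\bigr). \]
\end{Lem}

\begin{proof}
Let $\be\in\Omega_B$ and $u=\be^{h_i}$, so that $u^{\alpha_i}=\be/\sigma_i\be\in\Omega_B$. By \eqref{eqn-pair},
\[ \Psi_i^{\be\ba}(c)=\chi(\be)\langle\be,\ba\rangle(u,c)_S^{b_i}\,\Psi_i^\ba(c)=\chi(\sigma_i\be)\langle\be,\ba\rangle\,\Psi_i^\ba(uc). \]
Replacing $\eta$ by $\eta u$ in the sum for $\Psi'(\be\ba)$ proves the first claim. Next put $\phi=\Psi_i^\ba$. The definitions give
\[ (\Psi')_i^\ba(c)=\sum_\eta P(s_i;\eta ac^{-2})\,(\eta,c)_S^{b_i}\,\phi(c\eta^{-1})=\sum_\eta P(s_i;a\eta)\,\tilde\phi_\eta(c), \]
where we have replaced $\eta$ by $\eta c^2$. Now apply Theorem \ref{thm-kubota}.
\end{proof}

\section{Continuation of the Multiple Dirichlet Series}

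In this section we continue the series across one wall of the chamber, and then obtain the theorem by reflection and convexity.

\medskip

Let $\mathfrak A$ be the ring of Laurent polynomials in the $(\mathrm N\mathfrak p)^{s_j}$, for the finite places $\mathfrak p\in S$, and let $\mathfrak K$ be its field of fractions. The test functions of \cite{LZ} are the elements $\Psi(\bs;\bc)$ of $\mathfrak M_B(\Omega)=\mathfrak A\otimes\mathcal M_B(\Omega)$. We allow $\Psi\in\mathfrak K\otimes\mathcal M_B(\Omega)$, and define
\[ Z(\bs;\Psi)=Z(\bs;\mathbf m,\Psi)=|\mathbf m|_P^\bs\sum_{\bc\in\mathcal O^r}H(\bc)\,\Psi(\bs;\bc)\,|\bc|^{-\bs},\qquad|\mathbf m|_P^\bs=\prod_j|m_j|^{\omega_j(\bs)}. \]
For $\Psi\in\mathcal M_B(\Omega)$ this is holomorphic over $\mathfrak L$, by Lemma \ref{lem-major} and Proposition \ref{prop-conv}. It is $\mathfrak K$-linear in $\Psi$.

If $\Psi$ has type $\chi$, we define $\sigma_i\Psi$ by letting $(\sigma_i\Psi)(\sigma_i\circ\bs;\,\cdot\,)$ be the function \eqref{eqn-psi} formed from $\Psi(\bs;\,\cdot\,)$. This is the operator of \cite{BBF, LZ}, with the argument of $P$ normalized to match Theorem \ref{thm-kubota}. For a real root $\alpha$ put
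\[ \Lambda_\alpha(\bs,\chi)=\Lambda_{m(\alpha)}\bigl(t_\alpha(\bs),\chi_\alpha\bigr),\qquad G(w,\bs,\chi)=\prod_{\alpha\in\Phi(w)}\frac{\Lambda_\alpha(\bs,\chi)}{\Lambda_{-\alpha}(\bs,\chi)}. \]
The quadratic factors cancel in $G$. Thus $G(w,\bs,1)$ is the factor $G(w,\bs)$ of \cite{LZ}, with $\zeta_F$ the zeta function of $\oS$. We have
\begin{equation}\label{eqn-equiv}
\Lambda_\alpha(w\circ\bs,w\chi)=\Lambda_{w^{-1}\alpha}(\bs,\chi).
\end{equation}

Let $\mathfrak V_i$ be the union of the open segments from $\bu$ to $\sigma_i\circ\bu$, for $\bu\in\mathfrak L$:
\[ \mathfrak V_i=\{\bu-\tau h_i : \bu\in\mathfrak L,\ 0<\tau<u_i-1\}. \]
It is open and convex, being the image of an open convex set under a linear surjection. It is stable under $\sigma_i$, and it contains $\mathfrak L$ because $\mathfrak L$ is open.

\begin{Prop}\label{prop-wall}
Let $\Psi\in\mathcal M_B(\Omega)$ have type $\chi$. Then $\Lambda_{\alpha_i}(\bs,\chi)Z(\bs;\Psi)$ continues holomorphically over $\mathfrak V_i$, and there
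\[ \Lambda_{\alpha_i}(\bs,\chi)\,Z(\bs;\Psi)=\Lambda_{\alpha_i}(\sigma_i\circ\bs,\sigma_i\chi)\,Z(\sigma_i\circ\bs;\sigma_i\Psi). \]
\end{Prop}

\begin{proof}
Write $a=m_i\ba^{-h_i}$ and $E_\ba(\bs)=|\mathbf m|_P^\bs\,|\ba|^{-\bs}\,|a|^{-s_i/2}$. Over $\mathfrak L$, Proposition \ref{prop-global} gives
\begin{equation}\label{eqn-main}
\Lambda_{\alpha_i}(\bs,\chi)\,Z(\bs;\Psi)=\sum_{\ba\in\mathcal O^r}H_i(\ba)\,E_\ba(\bs)\,\mathcal D^*(s_i,a;\Psi_i^\ba).
\end{equation}
The rearrangement is justified by Proposition \ref{prop-conv} for $H_i$ and the bound $|g(a,c;b_i)|\le|c|$.

The function $E_\ba$ is constant in the direction $h_i$, since adding $\tau h_i$ to $\bs$ multiplies it by $|m_i|^\tau|\ba^{-h_i}|^\tau|a|^{-\tau}=1$. Let $\re\bs=\bu-\tau h_i$ as in the definition of $\mathfrak V_i$. Then $|E_\ba(\bs)|=E_\ba(\bu)$ and $2-u_i<\re s_i<u_i$. By \eqref{eqn-PL} with $\kappa=u_i$, the general term of \eqref{eqn-main} is $O(|H_i(\ba)|\,|\ba|^{-\bu})$, locally uniformly in $\bu$ and $\bs$. So by Proposition \ref{prop-conv} the sum converges locally uniformly over $\mathfrak V_i$.

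By linearity, \eqref{eqn-main} also holds for $\sigma_i\Psi$. Since $E_\ba(\sigma_i\circ\bs)=E_\ba(\bs)$, the functional equation holds term by term, by Lemma \ref{lem-psi}.
\end{proof}

\begin{Thm}\label{thm-main}
Let $\Psi\in\mathfrak K\otimes\mathcal M_B(\Omega)$.
\begin{enumerate}
\item The series $Z(\bs;\mathbf m,\Psi)$ continues meromorphically to the region $\re\bs\in\mathfrak X_0$.
\item If $\Psi$ has type $\chi$, then for every $w\in W$,
\[ Z(w\circ\bs;\mathbf m,w\Psi)=G(w,\bs,\chi)\,Z(\bs;\mathbf m,\Psi), \]
where $w\Psi=\sigma_{i_1}(\cdots(\sigma_{i_l}\Psi))$ for any expression $w=\sigma_{i_1}\cdots\sigma_{i_l}$.
\item Let $\Psi\in\mathfrak M_B(\Omega)$ have type $\chi$. Each point of the region has a neighborhood on which, for all sufficiently large finite sets $R\subset\Phi_+^{\rm re}$, the function
\[ Z(\bs;\mathbf m,\Psi)\prod_{\alpha\in R}G_{m(\alpha)}\bigl(1+t_\alpha(\bs)\bigr)\,L\bigl(1+m(\alpha)t_\alpha(\bs),\chi_\alpha\bigr) \]
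has at most simple poles, lying on $W$-translates of the hyperplanes $s_i=1\pm1/m(\alpha_i)$. The factors belonging to the remaining positive real roots have neither zeros nor poles there.
\end{enumerate}
\end{Thm}

\begin{proof}
For a finite set $R\subset\Phi_+^{\rm re}$ and $\Psi$ of type $\chi$, put
\[ Z_R(\bs;\Psi)=Z(\bs;\Psi)\prod_{\alpha\in R}\Lambda_\alpha(\bs,\chi). \]
Call an open convex set $\mathfrak U\supset\mathfrak L$ \emph{good} if, for some $R$,
\begin{itemize}
\item[(a)] $t_\alpha>1$ on $\mathfrak U$ for all $\alpha\in\Phi_+^{\rm re}\setminus R$, and
\item[(b)] $Z_R(\bs;\Psi)$ continues holomorphically over $\mathfrak U$ for all $\chi$ and all $\Psi\in\mathcal M_B(\Omega)$ of type $\chi$.
\end{itemize}
Since $\Lambda_\alpha$ is holomorphic and nonzero where $\re t_\alpha>1$, the set $R$ may be enlarged at will. We use Bochner's theorem \cite[Theorem 2.5.10]{Ho}: a function holomorphic over a connected open set continues holomorphically over its convex hull.

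First let $R$ be the set of simple roots. If $\alpha\in\Phi_+^{\rm re}\setminus\{\alpha_i\}$, then $t_\alpha>1$ on $\mathfrak L$ and on $\sigma_i\circ\mathfrak L$, hence on $\mathfrak V_i$. So $Z_R$ is holomorphic over each $\mathfrak V_i$ by Proposition \ref{prop-wall}. These continuations agree, because $\mathfrak V_i\cap\mathfrak V_j$ is convex and contains $\mathfrak L$. By Bochner's theorem, the convex hull $\mathfrak U_0$ of $\bigcup_i\mathfrak V_i$ is good.

Now let $\mathfrak U\supset\mathfrak U_0$ be good, fix $i$, and put $\mathfrak U'=\{\bs\in\sigma_i\circ\mathfrak U : s_i<1\}$. Enlarge $R$ so that $\alpha_i\in R$ and $\sigma_i$ permutes $R\setminus\{\alpha_i\}$. Then (a) also holds on $\mathfrak U'$. By Proposition \ref{prop-wall} and \eqref{eqn-equiv},
\[ Z_R(\bs;\Psi)=Z_R(\sigma_i\circ\bs;\sigma_i\Psi) \]
over $\mathfrak V_i$. The right side is holomorphic over $\mathfrak U'$, by (b) and because $P(s_i;\eta)$ has no poles for $\re s_i<1$. The set $\mathfrak U\cap\mathfrak U'$ is convex and contains $\sigma_i\circ\mathfrak L$, so the two sides define one holomorphic function over $\mathfrak U\cup\mathfrak U'$. By Bochner's theorem, the convex hull of $\mathfrak U\cup\mathfrak U'$ is good.

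Starting from $\mathfrak U_0$, repeat this step with $i$ running cyclically through $1,\dots,r$. This gives an increasing sequence of good sets. If $\ell(\sigma_iw)>\ell(w)$, then $s_i<1$ on $\sigma_iw\circ\mathfrak L$. So, by induction on the length, every $w\circ\mathfrak L$ lies in a member of the sequence. The union of the sequence is convex, and therefore contains $\mathfrak X_0$. This proves (1) by linearity. It also proves (3), since the hyperplanes $t_\alpha=\pm1/m(\alpha)$ are the $W$-translates of the hyperplanes $s_i=1\pm1/m(\alpha_i)$.

By analytic continuation and linearity, the identity of Proposition \ref{prop-wall} holds over $\mathfrak X_0$ for every $\Psi\in\mathfrak K\otimes\mathcal M_B(\Omega)$ of a given type. Apply it to $w\Psi$, which has type $w\chi$, at the point $w\circ\bs$. By \eqref{eqn-equiv},
\[ Z(\sigma_iw\circ\bs;\sigma_iw\Psi)=\frac{\Lambda_{w^{-1}\alpha_i}(\bs,\chi)}{\Lambda_{-w^{-1}\alpha_i}(\bs,\chi)}\,Z(w\circ\bs;w\Psi). \]
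By \eqref{eqn-inv}, applied to the shorter of $w$ and $\sigma_iw$, the quotient equals $G(\sigma_iw,\bs,\chi)/G(w,\bs,\chi)$. Part (2) follows by induction on $l$.
\end{proof}

\begin{Exa}\label{exa}
The following case shows why the statement in \cite{LZ} has to be adjusted. Take $r=1$, $B=(n)$ with $n\ge2$, and $\mathbf m=1$. Then $n_1=1$ and $N=1-x_1$, so $H$ is the M\"obius function. Any character $\chi$ of $F_S^\times/\Omega$ lies in $\mathcal M_B(\Omega)$, and with $s=s_1$ we have
\[ Z(s;\chi)=1/L(s,\chi). \]
This has poles at the zeros of $L(s,\chi)$, even for $\chi=1$. So part (3) fails without the normalizing factors.

Now let $\chi\ne1$. The function $\sigma_1\chi$ is a multiple of $\bar\chi$. A functional equation with $\zeta_F$ in place of the $L$-functions would therefore put
\[ \frac{\zeta_F(s)\,L(2-s,\bar\chi)}{\zeta_F(2-s)\,L(s,\chi)} \]
in $\mathfrak K$. By Hecke's functional equation, the same would hold for $\zeta_F(s)L(s-1,\chi)/\bigl(\zeta_F(s-1)L(s,\chi)\bigr)$. This is impossible, since that Euler product has nontrivial factors at infinitely many rational primes.
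\end{Exa}

\begin{Rmk}
Let $q_0$ be the least norm of a prime of $\oS$. The proofs remain valid if $\mathfrak L$ is replaced by the open convex set defined by $s_j>2$ for all $j$ and $\sum_jq_0^{1-s_j}<1$, which contains $\mathfrak L$. In particular, if $q_0\ge r$, the term $1+\log_2r$ may be dropped from the definition of $\mathfrak L$, and $\mathfrak X_0$ grows accordingly.
\end{Rmk}

\end{document}
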